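\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde p}
\newcommand{\tV}{\tilde V}
\newcommand{\tU}{\tilde U}
\newcommand{\tth}{\tilde\theta}
\newcommand{\hv}{\hat v}
\newcommand{\hV}{\hat V}
\newcommand{\hth}{\hat\theta}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\intl}{\int_{-\infty}^0}

\title[Large Riemann solutions of non-isentropic gas dynamics]{Contraction property and inviscid limit for large Riemann solutions of non-isentropic gas dynamics}
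\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the non-isentropic Navier--Stokes system for an ideal gas without heat conduction, with viscosity proportional to the mechanical pressure. Given any $\Lambda>1$, we take the adiabatic exponent close to $1$ in terms of $\Lambda$. We prove that every vacuum-free Riemann solution of the full Euler system whose shocks have pressure ratio at most $\Lambda$ is stable up to shifts, uniformly in the viscosity, under perturbations of any size. The contact discontinuity and the rarefaction waves are arbitrary, and no a priori bound is assumed on the viscous solutions, which we show to exist globally. In particular, the inviscid limit holds, with a rate, for Riemann data of arbitrary size in the nearly isothermal regime. The proof minimizes a weighted sum of two relative entropies over monotone deformations of the shock profile.
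\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a one-dimensional viscous ideal gas without heat conduction. In Lagrangian coordinates, its specific volume $v$, velocity $u$ and temperature $\theta$ obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+P_x=0,\\
&\big(c_v\theta+\tfrac12u^2\big)_t+(Pu)_x=0,
\end{aligned}\right.
\qquad P=p-\mu\frac{u_x}{v},\quad p=\frac\theta v,\quad c_v=\frac1{\gamma-1}.
\end{equation}
Here $\gamma>1$, $p$ is the thermodynamic pressure, and $P$ is the mechanical pressure. We take the viscosity coefficient
\begin{equation}\label{visc}
\mu=\nu P,\qquad\text{that is,}\qquad P=\frac{\theta}{v+\nu u_x},
\end{equation}
with $\nu>0$. To first order in $\nu u_x$, this is the Newtonian law with $\mu=\nu p$, the kind of viscosity used by Kang and Vasseur \cite{KV} for barotropic flows. See \cite{Raj} for fluids whose viscosity depends on the mechanical pressure. For $\nu=0$, \eqref{NS} is the full Euler system.

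A basic question is whether the discontinuous solutions of the Euler system are limits of viscous flows, and whether they survive large disturbances when $\nu$ is small. The relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, supplemented by shifts and weights, shows that large extremal shocks are stable among bounded entropy solutions with strong traces \cite{LV,KV16}. Neither the bounds nor the traces are known for inviscid limits of the full system. The compactness theorem of \cite{CP} and the trace theorem of \cite{Tal} both concern systems of two equations.

Kang and Vasseur \cite{KV} avoided these hypotheses by proving a contraction directly for the viscous system. Their theorem covers weak barotropic shocks and perturbations of any size. It led to the stability of weak shocks \cite{KV21} and of small BV solutions \cite{CKV} among inviscid limits of barotropic flows. For large shocks a contraction of this form can fail \cite{BC}. Very recently, Mei and Yuan \cite{MY} reached barotropic shocks of arbitrary strength by letting each pressure level of the profile move separately.

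Much less is known when the energy equation is present. Eo, Eun and Kang \cite{EEK} proved the stability of a single weak shock among inviscid limits of the Brenner--Navier--Stokes--Fourier system. Entropy waves are treated in \cite{FLV}. For shocks of small amplitude, inviscid limits from special data are obtained in \cite{HWY,HW}, and time-asymptotic stability under small perturbations in \cite{KVW,GLWX}. For strong shocks there are spectral results \cite{Hum}. We know of no estimate for a large shock of the full system that is uniform in the viscosity and holds for large perturbations without a priori bounds.

We prove such an estimate for \eqref{NS}--\eqref{visc}, and for complete Riemann solutions. The shocks may be as strong as one wishes, provided $\gamma$ is close to $1$ in terms of their strength. This nearly isothermal regime is also the setting of the classical large-data existence theorems of Nishida--Smoller \cite{NS}, Liu \cite{Liu} and Temple \cite{Tem}.

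\subsection{Main result}
Let $\Phi(y)=y-1-\log y$. For $U=(v,u,\theta)$ and $\tU=(\tv,\tu,\tth)$, the physical relative entropy is
\begin{equation}\label{eta}
\eta(U|\tU)=\tfrac12(u-\tu)^2+\tth\big(c_v\Phi(\theta/\tth)+\Phi(v/\tv)\big).
\end{equation}
Let $\bar U_0$ equal $U_\pm$ on $\pm x>0$, and let $\bar U(t,x)$ be the classical self-similar solution of the Euler system with these data \cite{Smo}. We assume that it contains no vacuum. It consists of a $1$-wave in $x<0$, a contact discontinuity at $x=0$, and a $3$-wave in $x>0$. Any of them may be trivial. The velocity $u_m$ and the pressure $p_m$ are continuous across $x=0$.

If the $i$-wave is a shock, we write $\lambda_i$ for its speed, and we call the quotient of the larger pressure by the smaller its \emph{pressure ratio}. Given $X_1(t)\le0\le X_3(t)$, the function $\bar U^X$ is obtained from $\bar U$ by moving each shock from $\lambda_it$ to $X_i(t)$.

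Fix a smooth function $U^\sharp$ with positive volume and temperature, equal to $\bar U_0$ for $|x|\ge1$. Data $U_0$ are \emph{admissible} if $U_0-U^\sharp\in H^m(\bbr)$ for all $m$, and $v_0$, $\theta_0$, $v_0+\nu u_0'$ are positive. The last condition only says that the viscosity \eqref{visc} is positive and finite. A \emph{smooth solution} is one which is admissible at each time, with $U-U^\sharp$ of class $C^1$ in time with values in each $H^m$.

\begin{theorem}\label{thm:main}
For every $\Lambda>1$ there exists $\gamma_0\in(1,2)$ with the following property. Let $1<\gamma<\gamma_0$, and let $\bar U$ be a Riemann solution without vacuum whose shocks have pressure ratio at most $\Lambda$. Then, for every $\nu>0$ and all admissible data $U_0$, the system \eqref{NS}--\eqref{visc} has a unique global smooth solution $U$. Set
\[
E_0=\int_\bbr\big(\eta(U_0|\bar U_0)+\nu^2|u_0'|^2\big)dx,\qquad \cE(t)=E_0+\nu\log(2+t/\nu).
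\]
There are measurable shock positions $X_i$ such that, for all $t>0$,
\begin{gather}
\int_\bbr\eta\big(U(t)|\bar U^X(t)\big)dx\le C_*\cE(t),\label{main1}\\
|X_i(t)-\lambda_it|\le C_*\big(\cE(t)+\sqrt{t\cE(t)}\big).\label{main2}
\end{gather}
The constant $C_*$ depends only on $\gamma$, $\Lambda$ and $\bar U$. If $\bar U$ contains no rarefaction, one may take $\cE(t)=E_0+\nu$.
\end{theorem}

\begin{corollary}\label{cor}
Let $U_-,U_+$ be any two states with positive volume and temperature. If $\gamma>1$ is close enough to $1$, then $\bar U$ has no vacuum, and all solutions with admissible data satisfy
\begin{equation}\label{main3}
\int_\bbr\eta\big(U(t)|\bar U(t)\big)dx\le C_*\big(\cE(t)+\sqrt{t\cE(t)}\big).
\end{equation}
Hence, if $\nu\to0$ and $E_0\to0$, the solutions converge to $\bar U$ in $L^1_{loc}(\bbr)$, locally uniformly in time.
\end{corollary}

\begin{remark}
There is no restriction on $E_0$, and $C_*$ does not depend on pointwise bounds for the data. For $U_0(x)=U^\sharp(x/(K\nu))$, with $K$ fixed and large enough for admissibility, we have $E_0=O(\nu)$. The left side of \eqref{main3} is then $O(\sqrt{\nu|\log\nu|})$ on bounded time intervals. At fixed $\nu$, \eqref{main3} shows that $U(t,t\xi)\to\bar U(1,\xi)$ in $L^1_{loc}$ as $t\to\infty$, for all admissible data.
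\end{remark}

\begin{remark}
Two restrictions should be kept in mind. First, $\gamma_0$ is not computed, and we do not obtain arbitrarily strong shocks for a fixed $\gamma$. Second, the proof uses the law \eqref{visc} and the absence of heat conduction. It does not settle the same question for the Navier--Stokes--Fourier system.
\end{remark}

\subsection{Transformation of the system}
The change of variables $(t,x)\mapsto(t/\nu,x/\nu)$ reduces Theorem \ref{thm:main} to the case $\nu=1$, which we assume from now on. In \cite{KV}, an effective velocity moves the diffusion into the equation for the volume. Here we obtain the same effect from the \emph{effective volume}
\[
V=v+u_x .
\]
The system becomes
\begin{equation}\label{eff}
V_t-u_x=-P_{xx},\qquad u_t+P_x=0,\qquad c_v\theta_t+Pu_x=0,\qquad P=\theta/V.
\end{equation}
The true volume and the physical entropy $s=c_v\log\theta+\log v$ satisfy
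\begin{equation}\label{true}
v_t=u_x=V-v,\qquad s_t=D:=\frac{u_x^2}{vV}.
\end{equation}
Theorem \ref{thm:main} is derived from the following contraction property.

\begin{theorem}\label{thm:contr}
Let $\gamma$ and $\bar U$ be as in Theorem \ref{thm:main}, and let $\cJ$ be the functional of Section \ref{sec:J}. Along any smooth solution, $\cJ$ is locally Lipschitz in time, and for almost every $t$,
\begin{equation}\label{contr}
\cJ'(t)\le0\quad\text{if $\bar U$ contains no rarefaction},\qquad \cJ'(t)\le\frac{C_*}{1+t}\quad\text{otherwise}.
\end{equation}
Moreover, for suitable measurable positions $X_i$,
\begin{equation}\label{equiv}
\cJ(0)\le C_*(E_0+1),\qquad \int_\bbr\eta\big(U(t)|\bar U^X(t)\big)dx\le C_*(\cJ(t)+1).
\end{equation}
\end{theorem}

\noindent{\bf Notation.} We set $b=1-1/\gamma\in(0,1/2)$. Positive constants $c,C,c_1,C_1,\dots$ depend only on $\Lambda$, except in Appendix \ref{app:exist}. In particular they do not depend on $\gamma$ or on the parameters $L$, $\eps$ introduced below. Constants $C_*$ may also depend on $\gamma$ and $\bar U$.

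\subsection{Ideas of the proof}
We use two relative entropies. The physical one, $\eta$, produces the dissipation $D$. The second one, $\eta^*$, is built on Harten's entropy $P^{1/\gamma}V$ \cite{Har} for the system \eqref{eff}. Its dissipation involves only $P$, as in the barotropic case.

Near a shock we follow the idea of Mei and Yuan \cite{MY}. The profile is parametrized by its pressure, and the solution is compared with the profile evaluated at a monotone function $R(x)$. We minimize over $R$, with a logarithmic penalty on $R_x$. The form of this penalty, the use of a reciprocal pressure as weight, and the use of the Euler--Lagrange equation to complete the squares are taken from \cite{MY}.

The new difficulty is that the gas is heated inside the shock. A disturbance changes the amount of heating, and the resulting temperature fluctuation produces sound. The functional $\eta^*$ does not see this fluctuation. We therefore add $\eta$ with a weight that is \emph{small but steep}. Steepness controls the true volume. Smallness lets $\eta^*$ absorb the errors in velocity and pressure. The thermal part of $\eta$ carries the factor $c_v$, so it controls the temperature fluctuation when $\gamma$ is close to $1$.

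These absorptions must hold for all states, including those near the vacuum, and they require a bound on $R_x$. We obtain it by moving the pole of the weight from $0$ to a positive pressure. We also adjust the coefficient of the penalty, so that the good terms do not degenerate at that pressure.

Finally, the two acoustic waves are treated on separate half-lines. The boundary term created by the minimization has a good sign, and the fluxes at $x=0$ cancel whatever the strength of the contact discontinuity.

Section \ref{sec:pre} contains the preliminary computations. In Section \ref{sec:proof} we state the main proposition, deduce Theorem \ref{thm:contr} from it, and then prove it. Section \ref{sec:shift} locates the shocks and completes the proof of Theorem \ref{thm:main}. An elementary inequality and the global existence are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

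\subsection{Viscous shock waves}\label{sec:profile}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two acoustic families, so we describe a $1$-shock. The system is invariant under translations of $u$, and under
\begin{equation}\label{scaling}
(x,v,u,\theta)\mapsto\big(x\sqrt{v_-/p_-},\ v/v_-,\ u/\sqrt{\theta_-},\ \theta/\theta_-\big).
\end{equation}
Whenever we deal with a shock, we therefore normalize $U_-=(1,0,1)$. Then $1<p_m\le\Lambda$, and the speed is $-\sigma$, where $\sigma>0$ and $2\sigma^2=(\gamma+1)p_m+\gamma-1$. For $r\in[1,p_m]$ define $\tU(r)$ by
\begin{equation}\label{profile}
\tv=1-\frac{r-1}{\sigma^2},\qquad \tu=-\frac{r-1}\sigma,\qquad \tth=1+\frac{(\gamma-1)(r^2-1)}{2\sigma^2},
\end{equation}
and put $\tV=\tth/r$ and $\tp=\tth/\tv$. The states $\tU(1)$ and $\tU(p_m)$ are the end states of the shock. A direct computation gives
\begin{equation}\label{F}
F(r):=\sigma(\tv-\tV)=\frac{(\gamma+1)(r-1)(p_m-r)}{2\sigma r},\qquad F'(r)=\frac{\sigma\tth}{r^2}-\frac\gamma\sigma .
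\end{equation}
The viscous shock is $\tU(R(x+\sigma t))$ with $R'=F(R)$, and $R$ is its mechanical pressure. We have $\tth\ge1$ and $\tv\ge\tV\ge1/\Lambda$. All these functions of $r$, and their derivatives, are bounded by $C$.

\subsection{Two relative entropies}
A \emph{reference} is a state $\tU$ together with a pressure $r>0$. As above, $\tV=\tth/r$ and $\tp=\tth/\tv$, and $\tilde s$ is the entropy of $\tU$. We write
\[
z=u-\tu,\qquad y=P/r,\qquad \hth=\theta/\tth,\qquad \hv=v/\tv,\qquad \hV=V/\tV=\hth/y.
\]
In pointwise statements, $z\in\bbr$ and $y,\hth,\hv>0$ are independent variables, and $u_x$ stands for $V-v$. Besides $\eta$, we use
\begin{equation}\label{etastar}
\eta^*=\tfrac12z^2+\theta\,\psi(y),\qquad \psi(y)=\frac1y-1+\frac{1-y^{-b}}b .
\end{equation}
Since $\psi(1)=0$ and $\psi'(y)=(y^{1-b}-1)/y^2$, comparison with $b=1/2$ and $b=0$ gives
\begin{equation}\label{psi}
(y^{-1/2}-1)^2\le\psi(y)\le\Phi(1/y).
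\end{equation}
Expanding the logarithms, and using $1/b=c_v+1$, one checks that
\begin{equation}\label{psiid}
\hth\psi(y)=c_v\hth+\hV-b^{-1}\hth y^{-b}=c_v\Phi(\hth)+\Phi(\hV)-b^{-1}\Phi(\hth y^{-b}).
\end{equation}

\begin{lemma}\label{lem:rel}
For a smooth solution and a reference independent of time,
\begin{align}
\partial_t\eta^*&=-zP_x-(P-r)u_x+r(y^{1-b}-1)P_{xx},\label{dt1}\\
\partial_t\eta&=-zP_x-(P-r)u_x-(r-\tp)u_x-\tth D.\label{dt2}
\end{align}
The differentials with respect to the reference are
\begin{equation}\label{dref}
d\eta^*=-z\,d\tu-V(y^{1-b}-1)\,dr,\qquad d\eta=-z\,d\tu+(v-\tv)\,d\tp-(s-\tilde s)\,d\tth .
\end{equation}
\end{lemma}

\begin{proof}
We have $\theta\psi=c_v\theta+rV-b^{-1}\theta^{1-b}(rV)^b$. Its derivatives in $\theta$, $V$ and $r$ are $c_v(1-y^{-b})$, $r(1-y^{1-b})$ and $V(1-y^{1-b})$. Together with \eqref{eff}, this gives both formulas for $\eta^*$. Next,
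\[
\eta=\tfrac12z^2+c_v(\theta-\tth)+\tp(v-\tv)-\tth(s-\tilde s).
\]
The formulas for $\eta$ follow from \eqref{eff}, \eqref{true} and the Gibbs relation $\tth\,d\tilde s=c_v\,d\tth+\tp\,d\tv$.
\end{proof}

\subsection{Construction of the weights}
Consider the references \eqref{profile}. Given $L\ge1$ and $\eps>0$, let
\begin{equation}\label{weights}
a(r)=\frac1{r-1/10},\qquad \beta(r)=\eps\,a(p_m)\,e^{L(p_m-r)},\qquad \ell=a\eta^*+\beta\eta .
\end{equation}
We will choose first $L$ large, then $\eps$ small, and finally $b$ small, all in terms of $\Lambda$. Set
\begin{equation}\label{wh}
q=\frac1{10r},\qquad k=1-q=\frac1{ar},\qquad w=1+a(P-r)=\frac{y-q}k,\qquad h=1-\sigma az .
\end{equation}
Derivatives of $\ell,\eta,\eta^*$ in $r$ are taken at fixed $(v,u,\theta,P)$. By \eqref{dref},
\begin{equation}\label{G}
G:=\partial_r\ell=G^*+\beta(\partial_r\eta-L\eta),\qquad G^*:=\partial_r(a\eta^*)=\frac{1-h^2}{2\sigma^2}-a^2\tth\,\hth H(y),
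\end{equation}
where
\begin{equation}\label{H}
H(y)=\psi(y)+k\Big(y^{-b}-\frac1y\Big)=q\Big(\frac1y-1\Big)+\Big(\frac1b-k\Big)(1-y^{-b}).
\end{equation}
Also, since $c_v\tth'=r/\sigma^2$ and $\tv\tp'=\tth'+\tp/\sigma^2$,
\begin{equation}\label{deta}
\partial_r\eta=\frac z\sigma+\frac1{\sigma^2}\Big(\tp(\hv-1)-r\log\hth+(\gamma-1)r\,\Phi(\hv)\Big).
\end{equation}
The large factor $c_v$ is present in $\eta$, but not in $\partial_r\eta$.

\subsection{Global estimates on the relative quantities}
We will use without comment the elementary relations
\[
|x-1|+|\log x|\le C\big(\sqrt{\Phi(x)}+\Phi(x)\big),\qquad \Phi(xx')=\Phi(x)+\Phi(x')+(x-1)(x'-1).
\]
For references in a fixed compact set, they imply
\begin{equation}\label{triangle}
\eta(U|\tU_1)\le C_*\big(\eta(U|\tU_2)+|\tU_1-\tU_2|^2\big),\qquad \eta^*\le C_*\big(\eta+u_x^2+|\tv-\tV|^2\big).
\end{equation}
For the second bound, use the first form of \eqref{psiid} when $\hV<1/2$, and the second form otherwise. This gives $\hth\psi\le C_*\big(\Phi(\hth)+\min(|\hV-1|,|\hV-1|^2)\big)$, and it remains to write $V=v+u_x$.

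The next estimates are uniform in $\gamma$. Let
\[
Q=z^2+\hth\psi(y)+\Phi(\hth).
\]

\begin{lemma}\label{lem:global}
For the references \eqref{profile} and for all states,
\begin{gather}
\min(1,(y-1)^2)\le CQ,\qquad \Phi(y)+\Phi(\hV)\le C(1+y)Q,\label{g1}\\
|G^*|\le C(\sqrt Q+Q),\qquad |\partial_r\eta|\le C\big(\sqrt{Q+\Phi(\hv)}+Q+\Phi(\hv)\big).\label{g2}
\end{gather}
Moreover, there is $C_0$ such that, if $L\ge C_0$, $\beta\le1$ and $\beta c_v\ge C_0$, then
\begin{equation}\label{g3}
G\le C\min\Big(1,\sqrt{Q+\beta^2\Phi(\hv)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{g1} follows from \eqref{psi} if $\hth\ge1/2$, and from $\Phi(\hth)\ge c$ otherwise. It implies the second bound for $1/2\le y\le2$. Outside this interval $Q\ge c$. For $y\ge2$ we use $\Phi(y)\le y$ and $\Phi(\hV)\le\Phi(\hth)+\log y$. For $y\le1/2$, both $\Phi(y)$ and $\Phi(\hV)$ are at most $\hth/y+|\log\hth|$, and $1/y\le C\psi$.

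Next, $|y^{-b}-1/y|\le|1-1/y|\le2\sqrt\psi+\psi$. Thus $|H|\le2(\sqrt\psi+\psi)$, and \eqref{g2} follows from \eqref{G} and \eqref{deta}.

To prove \eqref{g3}, observe from \eqref{H} that
\begin{equation}\label{Hlow}
H\ge\psi\quad\text{for }y\ge1,\qquad H\ge q(y^{-1}-1)-2(y^{-1/2}-1)\quad\text{for }y\le1.
\end{equation}
Since $q\ge1/(10\Lambda)$, we get $H\ge-C\min(1,|y-1|)$. Also $1-h^2\le C\min(1,|z|)$. Therefore
\[
G^*\le C\min(1,\sqrt Q)+C\Phi(\hth).
\]
Let $Q_1=z^2+\Phi(\hth)+\Phi(\hv)\le2\eta$. By \eqref{deta}, for $L\ge C_0$,
\[
\partial_r\eta-\tfrac L2\eta\le C\sqrt{Q_1}-Q_1\le C\min(1,\sqrt{Q_1}).
\]
The remaining part $-L\beta\eta/2$ of $G$ is at most $-\beta c_v\Phi(\hth)/2$. It absorbs the term $C\Phi(\hth)$.
\end{proof}

\section{Proof of Theorem \ref{thm:contr}}\label{sec:proof}

\subsection{Construction of the functional and the main proposition}\label{sec:J}
We set $\cJ=\cJ_-+\cJ_+$. The functional $\cJ_-$ is attached to the $1$-wave and to the half-line $x<0$, and $\cJ_+$ is defined by reflection.

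Suppose that the $1$-wave is a shock. Let $\cL(n,f)=n\log(n/f)-n+f$, with $\cL(0,f)=f$ and $\cL(n,0)=\infty$ for $n>0$. Equivalently,
\begin{equation}\label{legendre}
\cL(n,f)=\sup_{\tau\in\bbr}\big(\tau n-(e^\tau-1)f\big),\qquad n,f\ge0.
\end{equation}
So $\cL$ is nonnegative, convex and lower semicontinuous. Define
\begin{equation}\label{Jshock}
I(t,R)=\intl\Big(\ell\big|_{r=R(x)}+\kappa\,\cL(R_x,F(R))\Big)dx,\qquad \cJ_-(t)=\frac1{a(p_m)}\inf_RI(t,R).
\end{equation}
The infimum is over nondecreasing, locally absolutely continuous $R:(-\infty,0]\to[1,p_m]$ with $R(0)=p_m$. The coefficient of the penalty is
\begin{equation}\label{kappa}
\kappa=\frac{1+w_0}{2\sigma},\qquad w_0=\frac1{10\log(10\Lambda)} .
\end{equation}

If the $1$-wave is a rarefaction or is trivial, we take the reference $\tU=\bar U(t+t_0,x)$, $r=\tp$, with a large constant $t_0$. In this case $r\ge p_m$, and we define
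\begin{equation}\label{Jrar}
\cJ_-(t)=\intl\big(\alpha\eta^*+(1+\eps-\alpha)\eta\big)dx,\qquad \alpha=(p_m/r)^b\le1 .
\end{equation}
In both cases, the entropy part of the integrand equals $\eta^*+\eps\eta$ at $x=0$. The flux of this quantity is
\[
\cF(t)=\Big[(1+\eps)(P-p_m)(u-u_m)-p_m\big((P/p_m)^{1-b}-1\big)P_x\Big]_{x=0}.
\]
Under \eqref{scaling}, the quantities $\cF$, $\eta\,dx$ and $\eta^*dx$ are multiplied by the same constant. When we return to the original variables, we rescale \eqref{Jshock} by this constant too.

\begin{lemma}\label{lem:min}
The infimum in \eqref{Jshock} is attained. For a minimizer $R$, put $n=R_x$ and $d=n-F(R)$. Then $n>0$, $R(-\infty)=1$, $n(-\infty)=0$, and
\begin{equation}\label{EL}
\kappa\,d_x=nG,\qquad\text{that is,}\qquad n_x=n(F'+G/\kappa).
\end{equation}
The function $\cJ_-$ is locally Lipschitz. At each time of differentiability, $a(p_m)\cJ_-'(t)=\partial_tI(t,R)$ for any minimizer $R$ at that time.
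\end{lemma}

\begin{proof}
Let $R_0$ be equal to $1$ for $x\le-1$ and affine on $[-1,0]$. Since $\log F$ is integrable on $[1,p_m]$, $I(t,R_0)$ is finite. Along a minimizing sequence, \eqref{legendre} shows that the derivatives are locally equi-integrable. A subsequence thus converges locally uniformly, with derivatives converging weakly in $L^1_{loc}$. The limit $R$ is a minimizer, by Fatou's lemma and the convexity and lower semicontinuity of $\cL$. Finiteness of $\int\ell\,dx$ forces $R(-\infty)=1$.

Let $\zeta\in C_c^\infty(-\infty,0)$ and $\phi=x+\tau\zeta$, with $|\tau|$ small. For the competitor $R\circ\phi^{-1}$, the penalty is
\[
\kappa\intl\big(\cL(n,F)-n\log\phi'+F(\phi'-1)\big)dx .
\]
Differentiating $I$ at $\tau=0$ gives $-\int nG\zeta\,dx-\kappa\int d\,\zeta'\,dx=0$, which is \eqref{EL}. For a smooth solution, $G$ is bounded. So $n$ solves a linear differential equation with bounded coefficient. As $\int n\,dx=p_m-1>0$, we get $n>0$ and $n,n_x\in L^1$. In particular $n(-\infty)=0$.

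On a compact time interval, $(v,u,\theta,P)$ stays in a compact set of states, and its time derivative is bounded in $L^2$. On that set $\ell$ is comparable to the squared distance to $(\tv,\tu,\tth,r)$, and its gradient in the state is $O(\sqrt\ell)$. Hence $\sqrt{I(\cdot,R)}$ is Lipschitz, uniformly over all $R$ with finite $I$, and $\cJ_-$ is locally Lipschitz. Finally, $I(\cdot,R)$ touches $a(p_m)\cJ_-$ from above at any time at which $R$ is a minimizer. This gives the last statement.
\end{proof}

\begin{proposition}\label{prop:shock}
There exist $L$, $\eps$ and $\gamma_0>1$, depending only on $\Lambda$, with the following property. If $1<\gamma<\gamma_0$ and the $1$-wave is a shock of pressure ratio at most $\Lambda$, then every smooth solution satisfies $\cJ_-'\le-\cF$ almost everywhere.
\end{proposition}

The corresponding statement for rarefactions needs no smallness.

\begin{proposition}\label{prop:rar}
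If the $1$-wave is a rarefaction, and $t_0$ is large enough in terms of $\gamma$, $\eps$ and $\bar U$, then $\cJ_-'\le-\cF+C_*/(1+t)$. If the wave is trivial, $\cJ_-'\le-\cF$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:contr} from the two propositions}
The flux $\cF$ involves the Riemann solution only through $u_m$ and $p_m$, and it changes sign under reflection. The same $\eps$ is used on both sides. Adding the inequalities for $\cJ_-$ and $\cJ_+$ therefore gives \eqref{contr}.

It suffices to prove \eqref{equiv} on $x<0$. The bound on $\cJ_-(0)$ follows from \eqref{triangle}, using the competitor $R_0$ in the case of a shock. For a rarefaction, the second bound follows from \eqref{triangle} and
\[
\intl|\bar U(t+t_0)-\bar U(t)|\,dx\le C_* .
\]
For a shock, let $R$ be a minimizer, and choose $X<0$ with $R(X)=(1+p_m)/2$. By \eqref{F}, the distance from $\tU(R(x))$ to the inviscid shock placed at $X$ is at most $C_*F(R(x))$. Taking $\tau=-\log2$ in \eqref{legendre} gives $F\le2\cL(n,F)+2n$. Hence $\int F(R)\,dx\le C_*(\cJ_-+1)$, and \eqref{triangle} yields the required bound with the shock placed at $X$.

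We finally define $X_1(t)$ as the smallest minimizer, over $X\le0$, of the integrated relative entropy to the shock placed at $X$. This integral is continuous in $(t,X)$, and tends to infinity as $X\to-\infty$, locally uniformly in $t$. So $X_1$ is lower semicontinuous, hence measurable. \qed

\subsection{Rarefaction waves}
We prove Proposition \ref{prop:rar}. The reference is a Lipschitz isentropic Euler flow on $x<0$, so
\[
\tu_t=-r_x,\qquad r_t=-\gamma r\tu_x/\tv,\qquad \tth_t=-(\gamma-1)r\tu_x,\qquad \alpha_t=\gamma b\alpha\tu_x/\tv .
\]
Moreover $0\le\tu_x\le C_*/(t+t_0)$, $|r_x|\le C_*\tu_x$ and $\int\tu_x\,dx\le C_*$, with constants independent of $t_0$. Lemma \ref{lem:rel} and \eqref{psiid} give
\begin{align*}
\partial_t\eta^*+((P-r)z)_x&=-r\tu_x\big(\Phi(y)+\gamma\Phi(\hV)-\gamma\Phi(\hth y^{-b})\big)+r(y^{1-b}-1)P_{xx},\\
\partial_t\eta+((P-r)z)_x&=-r\tu_x\big(\Phi(y)+\gamma\Phi(\hv)+\log(v/V)\big)-\tth D,\\
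\alpha_t(\eta^*-\eta)&=\gamma\alpha r\tu_x\big(b\Phi(\hV)-\Phi(\hth y^{-b})-b\Phi(\hv)\big).
\end{align*}
Multiply the first line by $\alpha$, the second by $1+\eps-\alpha$, and add the third. The terms in $\Phi(\hth y^{-b})$ cancel. Those in $\Phi(\hV)$ and $\Phi(\hv)$ have nonpositive total coefficients. Since $D=V/v+v/V-2\ge\log^2(v/V)$, we also have
\[
-r\tu_x\log(v/V)-\tth D\le C_*\tu_x^2 .
\]
The diffusion term is $p_m^b(P^{1-b}-r^{1-b})P_{xx}$. After integration by parts, its interior contribution is
\[
-(1-b)p_m^b\big(P^{-b}P_x^2-r^{-b}r_xP_x\big)\le C_*\tu_x^2\,y^b\le C_*\tu_x^2(1+\Phi(y)).
\]
Altogether,
\[
\cJ_-'\le-\cF+\intl\Big(C_*\tu_x^2(1+\Phi(y))-r\tu_x\Phi(y)\Big)dx .
\]
For $t_0$ large, the integral is at most $C_*/(t+t_0)$. It vanishes if the wave is trivial. \qed

\subsection{An inequality for the effective entropy}
For the rest of this section, the $1$-wave is a normalized shock. Let $W=(y^{1-b}-1)/k$. Then $P=\Pi(W,r)$, where $\Pi(W,r)=r(1+kW)^\gamma$. Define
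\[
\Gamma=\int_0^W\Pi_r(\xi,r)\,d\xi,\qquad \Gamma_1=\int_0^W\Pi_{rr}(\xi,r)\,d\xi,\qquad S_0=\sigma+\frac\Gamma\kappa .
\]
With $Z=1+k\xi$, and since $k'=q/r$, we have
\begin{equation}\label{Pi}
\Pi_r=Z^\gamma+\gamma qZ^{\gamma-1}\xi,\qquad \Pi_{rr}=\gamma(\gamma-1)\frac{q^2}rZ^{\gamma-2}\xi^2 .
\end{equation}
In the limiting case $b=0$, we find $W=w-1$ and $\Gamma=(w^2-1)/2$.

\begin{lemma}\label{lem:Gamma}
If $b$ is small enough in terms of $\Lambda$, then for all $y>0$,
\[
S_0\ge c(1+y^{2-b}),\qquad |\Gamma|\le CS_0\min(1,|y-1|),\qquad \Gamma_1\le CbS_0\min(1,(y-1)^2).
\]
\end{lemma}

\begin{proof}
For $y\ge1$ and $0\le\xi\le W$, \eqref{Pi} gives
\[
Z^\gamma\le\Pi_r\le CZ^\gamma,\qquad \Pi_{rr}\le Cb\min(1,(y-1)^2)Z^\gamma .
\]
As $\int_0^WZ^\gamma d\xi=(y^{2-b}-1)/((\gamma+1)k)$, the three bounds follow.

For $y\le1$ we have $W\le0$, so $\Gamma_1\le0$. Also $|\Gamma|\le C|W|\le C(1-y)$. Finally,
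\[
\Big|\Gamma-\frac{(1+W)^2-1}2\Big|\le C\int_0^1\big(|Z^\gamma-Z|+|\gamma Z^{\gamma-1}-1|\big)dZ,
\]
and the right side tends to $0$ with $b$. Thus $\Gamma\ge-1/2-w_0/4$ for $b$ small, and \eqref{kappa} gives $S_0\ge c$.
\end{proof}

The main part of the time derivative of $I$ will be
\[
\cA=S_0G^*+\frac{wh-1}\sigma+F'\Gamma .
\]

\begin{proposition}\label{prop:A}
There are $c_1,C_1$ such that, for $b$ small enough in terms of $\Lambda$ and for all states,
\[
\cA\le S_0\big(-c_1Q+C_1\Phi(\hth)\big).
\]
\end{proposition}

\begin{proof}
By increasing $C_1$, it is enough to prove this with $z^2+\hth\psi$ in place of $Q$.

\emph{Step 1: extreme pressures.} By Lemma \ref{lem:Gamma}, $1+|w|+|\Gamma|\le CS_0$. Young's inequality and $h^2\ge cz^2-1$ then give
\[
\cA\le S_0\big(C_2-cz^2-a^2\tth\,\hth H\big).
\]
We claim that $M\ge2$ can be chosen so that, for $b$ small and $y\notin[1/M,M]$,
\[
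a^2\tth H\ge4C_2\qquad\text{and}\qquad H\ge c\psi .
\]
Indeed, \eqref{Hlow} gives $H\ge q/(2y)\ge q\psi/2$ for $y\le1/M$ if $M$ is large. For $y\ge M$ it gives $H\ge\psi(y)\ge\psi(M)$, and $\psi(M)\to\Phi(1/M)\ge\log M-1$ as $b\to0$. This proves the claim.

If $\hth\ge1/2$, one half of $a^2\tth\,\hth H$ absorbs $C_2$. If $\hth<1/2$, then $C_2\le C\Phi(\hth)$. The proposition follows for $y\notin[1/M,M]$. From now on $M$ is fixed in terms of $\Lambda$.

\emph{Step 2: moderate pressures.} Completing the square in $h$, we have
\begin{equation}\label{square}
\cA=-\frac{S_0}{2\sigma^2}\Big(h-\frac{\sigma w}{S_0}\Big)^2+j_b(y)+S_0a^2\tth(1-\hth)H,
\end{equation}
where
\begin{equation}\label{j}
j_b(y)=\frac{S_0}{2\sigma^2}+\frac{w^2}{2S_0}-\frac1\sigma-S_0a^2\tth H+F'\Gamma .
\end{equation}
At $y=1$ we have $S_0=\sigma$, $w=1$ and $H=\Gamma=0$. The derivatives of $w$, $H$, $\Gamma$ in $y$ are $1/k$, $k/\gamma$, $1/(\gamma k)$ there. Hence $j_b(1)=0$ and, by \eqref{F},
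\[
j_b'(1)=\frac1{k\sigma}-\frac{\sigma\tth}{\gamma kr^2}+\frac{F'}{\gamma k}=0 .
\]
The function $j_b(y)$ is smooth in $(b,p_m,r,y)$, for small $b\ge0$, $1\le r\le p_m\le\Lambda$ and $y\in[1/M,M]$. Taylor's formula therefore gives $|j_b-j_0|\le Cb(y-1)^2$. Lemma \ref{lem:iso} shows that $j_0\le-c(y-1)^2$. So $j_b\le-c(y-1)^2$ for $b$ small.

Since $|\sigma w/S_0-1|\le C|y-1|$, the first two terms of \eqref{square} are together at most $-c(z^2+(y-1)^2)$. The last term is at most
\[
C|\hth-1||y-1|\le\tfrac c2(y-1)^2+C\Phi(\hth).
\]
We conclude by noting that $\hth\psi\le C((y-1)^2+\Phi(\hth))$ for $y\in[1/M,M]$.
\end{proof}

\subsection{The time derivative at a minimizer}
Let $R$ be a minimizer at time $t$. All functions of $r$ are now evaluated at $R(x)$. Put
\[
\omega(r)=\frac{\beta r}{\sigma\tv},\qquad g=\tanh z,\qquad g'=1-g^2,\qquad S=S_0-\frac{\omega g}\kappa .
\]

\begin{lemma}\label{lem:dI}
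If $S\ge0$ at $x=0$, then
\[
\partial_tI(t,R)\le-a(p_m)\cF+\intl n\big(\cA-L\beta S\eta+\cR\big)dx,
\]
where
\begin{align*}
\cR={}&n\Gamma_1-\frac{\omega g}\kappa G^*+(S-\sigma)\beta\,\partial_r\eta-L\beta(P-r)z+(\omega F)'(z-g)-\omega'gd\\
&+\omega\tv\big(\Phi(y)+\Phi(\hV)+(\gamma-1)\Phi(\hv)\big)+\omega B,\\
B={}&-(1+g')u_x-\frac{\sigma u_x^2}{n\hv\hV}-\frac{g'n}\sigma-\frac F\sigma(\hV+\hv-2).
\end{align*}
\end{lemma}

\begin{proof}
There are no boundary terms at $-\infty$, by Lemma \ref{lem:min} and the decay of the solution. Since $z_x=u_x+n/\sigma$, we have
\begin{equation}\label{hyp}
-zP_x-(P-r)u_x=-((P-r)z)_x+n\Big(\frac{P-r}\sigma-z\Big).
\end{equation}

\emph{Step 1: the effective entropy.} By \eqref{wh},
\[
a'(P-r)z+a\Big(\frac{P-r}\sigma-z\Big)=\frac{wh-1}\sigma .
\]
After multiplication by $a$, the diffusion term in \eqref{dt1} is $WP_{xx}$. From $P_x=\Pi_WW_x+n\Pi_r$ and $\Gamma_x=\Pi_rW_x+n\Gamma_1$, we get
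\[
-W_xP_x=-\Pi_WW_x^2-n\Gamma_x+n^2\Gamma_1\le-n\Gamma_x+n^2\Gamma_1 .
\]
We integrate $-n\Gamma_x$ by parts and use \eqref{EL}. This yields
\begin{equation}\label{A1}
\begin{split}
\intl a\,\partial_t\eta^*dx\le{}&\intl n\Big(\frac{wh-1}\sigma+F'\Gamma+\frac\Gamma\kappa G+n\Gamma_1\Big)dx\\
&+\big[-a(P-r)z+WP_x-n\Gamma\big]_{x=0}.
\end{split}
\end{equation}

\emph{Step 2: the physical entropy.} We have $\beta(r-\tp)=\omega F$ and $\beta\tth D=\sigma\omega u_x^2/(\hv\hV)$. Use \eqref{dt2} and \eqref{hyp}, and integrate $\omega Fz_x$ by parts. Since $F(p_m)=0$,
\begin{equation}\label{A2}
\begin{split}
\intl\beta\,\partial_t\eta\,dx={}&\intl n\Big(-L\beta(P-r)z+\beta\Big(\frac{P-r}\sigma-z\Big)+\frac{\omega F}\sigma+(\omega F)'z\Big)dx\\
&-\intl\frac{\sigma\omega u_x^2}{\hv\hV}\,dx-\big[\beta(P-r)z\big]_{x=0}.
\end{split}
\end{equation}

\emph{Step 3: two identities.} Integrating $d_x$ and $(\omega ng)_x$ with the help of \eqref{EL}, we find
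\begin{align}
0&=\sigma\intl nG\,dx-\sigma\kappa\,n(0),\label{A3}\\
0&=[\omega ng]_{x=0}-\intl n\Big(\omega g'\Big(u_x+\frac n\sigma\Big)+g\Big((\omega F)'+\omega'd+\frac\omega\kappa G\Big)\Big)dx.\label{A4}
\end{align}
Add \eqref{A1}--\eqref{A4}. The boundary terms sum to $-a(p_m)\cF-\kappa[nS]_{x=0}\le-a(p_m)\cF$. The terms containing $G$ sum to $n$ times
\[
SG=S_0G^*-\frac{\omega g}\kappa G^*-L\beta S\eta+(S-\sigma)\beta\,\partial_r\eta+\sigma\beta\,\partial_r\eta .
\]
By \eqref{deta}, $\log\hth=\log y+\log\hV$ and $\tv\tp=r\tV$, we have
\[
\sigma\beta\,\partial_r\eta+\beta\Big(\frac{P-r}\sigma-z\Big)=\omega\tv\big(\Phi(y)-\log\hV+(\gamma-1)\Phi(\hv)\big)+\omega\tV(\hv-1).
\]
Finally, $u_x=\tV\hV-\tv\hv$ and $F/\sigma=\tv-\tV$ give
\[
-\tv\log\hV+\tV(\hv-1)+\frac F\sigma=\tv\,\Phi(\hV)-u_x-\frac F\sigma(\hV+\hv-2).
\]
Substituting these three formulas proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shock}}
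Let $\beta_1=\max\beta$. We have $\eps/\Lambda\le\beta\le\beta_1\le2\eps e^{L\Lambda}$, as well as $0<\omega\le C\beta$ and $|\omega'|\le CL\beta$.

We assume that $b$ is small enough for Lemma \ref{lem:Gamma} and Proposition \ref{prop:A}, and that the hypotheses of \eqref{g3} hold. We also assume that $\beta_1$ is so small that $S_0/2\le S\le2S_0$, which is possible since $S_0\ge c$ and $|g|\le1$. The choices in Step 3 will meet these requirements. In particular, Lemma \ref{lem:dI} applies.

\emph{Step 1: the slope of the minimizer.} We have $d(-\infty)=0$ and $d(0)=n(0)\ge0$. So \eqref{EL} implies $\int nG_-\,dx\le\int nG_+\,dx$, where $G_\pm$ are the positive and negative parts of $G$. Hence $\kappa\|d\|_\infty\le\int nG_+\,dx$. Using $\int n\,dx\le\Lambda$, \eqref{g3} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{dbound}
\|d\|_\infty+\|n\|_\infty\le C,\qquad \|d\|_\infty^2\le C\intl n\big(Q+\beta^2\Phi(\hv)\big)dx .
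\end{equation}

\emph{Step 2: the remainder.} We claim that
\begin{equation}\label{Rbound}
\cR\le C_3S\big((L\beta+b)Q+\beta\Phi(\hv)\big)+C_3L\beta d^2 .
\end{equation}
Lemma \ref{lem:Gamma} and \eqref{g1} give
\[
S\ge c(1+y),\qquad |S-\sigma|+|P-r|\le CS\min(1,\sqrt Q).
\]
Also $|g|\le\min(1,|z|)$ and $|z-g|\le z^2$. With Lemmas \ref{lem:global}, \ref{lem:Gamma} and \eqref{dbound}, we deduce
\begin{align*}
n\Gamma_1&\le CbSQ,\\
|\omega gG^*|+|(S-\sigma)\beta\,\partial_r\eta|&\le C\beta S(Q+\Phi(\hv)),\\
L\beta|(P-r)z|+|(\omega F)'(z-g)|+|\omega'gd|&\le CL\beta(SQ+d^2),\\
\omega\tv\big(\Phi(y)+\Phi(\hV)+(\gamma-1)\Phi(\hv)\big)&\le C\beta S(Q+\Phi(\hv)).
\end{align*}
To obtain \eqref{Rbound}, it remains to show that
\begin{equation}\label{Bbound}
B\le C\big(\Phi(\hv)+\Phi(\hV)+z^2+d^2\big).
\end{equation}
Suppose first that $\hv,\hV\le2$. We maximize the first two terms of $B$ as a quadratic polynomial in $u_x$, and use $0<g'\le1$ and $F=n-d$:
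\begin{align*}
\sigma B&\le n(\hv\hV-g')-F(\hV+\hv-2)\\
&=n\big((\hv-1)(\hV-1)+g^2\big)+d(\hV+\hv-2).
\end{align*}
This implies \eqref{Bbound}. If instead $\max(\hv,\hV)>2$, then $\Phi(\hv)+\Phi(\hV)\ge c$. Since $-u_x=v-V\le v$,
\[
B\le2v+2F/\sigma\le C(1+\hv),
\]
and \eqref{Bbound} holds again.

\emph{Step 3: choice of the parameters.} Since $\eta\ge c_v\Phi(\hth)+\Phi(\hv)$, Proposition \ref{prop:A} and \eqref{Rbound} give
\begin{align*}
\cA-L\beta S\eta+\cR\le{}&-S\Big(\frac{c_1}2-C_3(L\beta+b)\Big)Q-(L-C_3)\beta S\,\Phi(\hv)\\
&-(L\beta c_v-2C_1)S\,\Phi(\hth)+C_3L\beta d^2 .
\end{align*}
Fix $L=\max(C_0,C_3+1)$. Require $C_3L\beta_1\le c_1/8$, $C_3b\le c_1/8$, and $\eps c_v/\Lambda\ge\max(C_0,2C_1)$. Then $S\ge c$ and \eqref{dbound} yield
\[
\intl n(\cA-L\beta S\eta+\cR)\,dx\le-(c-CL\beta_1)\intl n\big(Q+\beta\Phi(\hv)\big)dx .
\]
We now fix $\eps$ so small that all the conditions on $\beta_1$ hold and $CL\beta_1\le c$. The remaining conditions hold when $\gamma$ is close enough to $1$, because $b\to0$ and $c_v\to\infty$. All these choices depend only on $\Lambda$. Lemmas \ref{lem:min} and \ref{lem:dI} give $\cJ_-'\le-\cF$. \qed

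\section{Proof of Theorem \ref{thm:main}}\label{sec:shift}

Global existence is proved in Appendix \ref{app:exist}. Integrating \eqref{contr} and using \eqref{equiv} gives \eqref{main1}. It remains to locate the shocks. We use only the equation $v_t=u_x$, whose flux is controlled by $\eta$.

\subsection{Position of the shocks}
For each shock, let $\tau_i(t)=t-X_i(t)/\lambda_i$. If the $i$-wave is not a shock, set $\tau_i=0$, and $\lambda_1=-1$ or $\lambda_3=1$ respectively. Let $\lambda(x)=\lambda_1$ for $x<0$ and $\lambda(x)=\lambda_3$ for $x>0$.

Fix $t>0$ and write $\cE=\cE(t)$. By \eqref{main1}, at all times $t'\le t$ and on every interval of length $A$,
\begin{equation}\label{L1}
\int\big(|v-\bar v^X|+|u-\bar u^X|\big)dx\le C_*(\sqrt{A\cE}+\cE).
\end{equation}
The same bound holds for $v_0-\bar v_0$. Put $f=\bar v^X-\bar v$. The Rankine--Hugoniot relations give $\bar u^X-\bar u=-\lambda f$. Both $(v,u)$ and $(\bar v,\bar u)$ solve $v_t=u_x$. Hence, for Lipschitz $\zeta$ with bounded support in $x$, and for $0\le t_1<t$,
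\begin{equation}\label{weak}
\Big[\int_\bbr\zeta(v-\bar v)\,dx\Big]_{t_1}^t=\int_{t_1}^t\!\int_\bbr\Big((\zeta_t+\lambda\zeta_x)f+\zeta_t(v-\bar v^X)-\zeta_x(u-\bar u^X)\Big)dx\,dt' .
\end{equation}

\emph{Step 1: a rough bound.} Let $A=\max(t,|\tau_1(t)|,|\tau_3(t)|)$. Choose a compactly supported Lipschitz function $\phi$ with $\phi(\xi)=\xi$ on $[-1,1]$. Take $t_1=0$ and
\[
\zeta(t',x)=\phi\Big(\frac{t'-x/\lambda(x)}A\Big).
\]
This function is continuous across $x=0$, and $\zeta_t+\lambda\zeta_x=0$. Between $\lambda_it$ and $X_i(t)$, the function $f(t)$ has the sign of $\tau_i$, and its modulus is the jump $|[v]_i|$ of the volume across the shock. Thus
\[
\int_\bbr\zeta f(t)\,dx=\sum_i\big|\lambda_i[v]_i\big|\frac{\tau_i^2}{2A}.
\]
By \eqref{L1} and \eqref{weak}, $(\tau_1^2+\tau_3^2)/A\le C_*(\sqrt{A\cE}+\cE)$. So there is a constant $K_*$ such that $A\ge K_*\cE$ implies $|\tau_i|\le A/4$ for both $i$. In that case $A=t$ and $|\tau_i(t)|\le t/4$.

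\emph{Step 2: the square-root bound.} Let $t_1=K_*\cE$. If $t\le t_1$, Step 1 gives $|\tau_i(t)|\le K_*\cE$, and \eqref{main2} holds. Otherwise, since $\cE(\cdot)$ is nondecreasing, Step 1 gives $|\tau_i(t')|\le t'/4$ for all $t'\in[t_1,t]$.

Apply \eqref{weak} with $\zeta=\phi_1(x/(\lambda_it'))$, where $\phi_1=1$ on $[3/4,5/4]$ and $\phi_1$ is supported in $[1/2,3/2]$. The derivatives of $\zeta$ vanish where $f\ne0$. Using \eqref{L1} and $K_*\cE\le t'$, we get
\[
|\tau_i(t)|\le C_*\Big(t_1+\sqrt{t\cE}+\int_{t_1}^t\sqrt{t'\cE}\,\frac{dt'}{t'}\Big)\le C_*\sqrt{t\cE}.
\]
This proves \eqref{main2}. \qed

\subsection{Proof of Corollary \ref{cor}}
The Riemann solution has no vacuum if
\[
u_+-u_-<\frac{2\sqrt\gamma}{\gamma-1}\big(\sqrt{\theta_-}+\sqrt{\theta_+}\big),
\]
see \cite[Chapter 18]{Smo}. For given $U_\pm$, this holds when $\gamma$ is close to $1$. If $p_m>\max(p_-,p_+)$, both acoustic waves are shocks, and the jump relations give
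\[
u_--u_+\ge(p_m-p_-)\Big(\frac{2v_-}{(\gamma+1)p_m+(\gamma-1)p_-}\Big)^{1/2}.
\]
Hence $p_m$ is bounded above uniformly in $\gamma\in(1,2)$. The pressure ratios of the shocks are therefore at most some $\Lambda$ depending only on $U_\pm$, and Theorem \ref{thm:main} applies. Estimate \eqref{main3} follows from \eqref{main1}, \eqref{main2} and \eqref{triangle}. \qed

\appendix

\section{The isothermal inequality}

\begin{lemma}\label{lem:iso}
For $b=0$, the function \eqref{j} satisfies $j_0(y)\le-c(y-1)^2$ for all $y>0$.
\end{lemma}

\begin{proof}
For $b=0$ we have $\tth=1$, $\Gamma=(w^2-1)/2$, $F'=\sigma a^2k^2-1/\sigma$, and
\[
H=\log y+q\Big(\frac1y-1\Big),\qquad \rho:=\frac{S_0}\sigma=\frac{w_0+w^2}{1+w_0}.
\]
Substitution in \eqref{j} gives
\[
j_0=-\frac{w_0(w^2-1)^2}{2\sigma(1+w_0)^2\rho}-\sigma a^2\Big(\rho H-\frac{k^2}2(w^2-1)\Big).
\]
Since $w>-q/k\ge-1/9$ and $w-1=(y-1)/k$, the first term is at most $-c(y-1)^2$. It remains to prove that $\rho H\ge k^2(w^2-1)/2$.

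The inequality $x\ge\log(1+x)$, with $x=q(1/y-1)$, gives
\[
H\ge\log(q+ky)=\log(1-k^2+k^2w).
\]
Therefore $H\ge\log q$ for all $w$. By concavity of the logarithm, $H\ge k^2\log w$ for $w>0$. We distinguish three cases.

If $w\ge1$, we use $\rho\ge(1+w^2)/2$ and $\log w\ge(w^2-1)/(w^2+1)$.

If $w_0\le w\le1$, then $w-\rho=(1-w)(w-w_0)/(1+w_0)\ge0$. Hence $\rho\log w\ge w\log w\ge(w^2-1)/2$.

If $w<w_0$, then $|w|\le1/9$ and $\rho\le2w_0+q^2/k^2$. As $1/(10\Lambda)\le q\le1/10$,
\[
-\rho H\le\Big(2w_0+\frac{q^2}{k^2}\Big)\log\frac1q\le\frac15+\frac{\log10}{81}<\frac25\le\frac{k^2}2(1-w^2).\qedhere
\]
\end{proof}

\section{Global existence}\label{app:exist}

In the unknowns $(P,v,\theta)$, with $V=\theta/P$, the equations \eqref{eff}--\eqref{true} read
\begin{equation}\label{Psys}
P_t=\frac PV\big(P_{xx}-\gamma(V-v)\big),\qquad v_t=V-v,\qquad \theta_t=(\gamma-1)(Pv-\theta).
\end{equation}
This is a scalar parabolic equation coupled with two ordinary differential equations. The standard iteration in Sobolev spaces gives a unique smooth solution on a maximal interval $[0,t_*)$. We recover $u$ from $u_t=-P_x$. The relation $u_x=V-v$ is preserved, since both sides have time derivative $-P_{xx}$.

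Suppose that $t_*<\infty$. In this appendix, constants may depend on $t_*$, $\gamma$ and the data.

\emph{Step 1: lower bounds.} By \eqref{Psys}, $v_t\ge-v$ and $\theta_t\ge-(\gamma-1)\theta$. The maximum principle gives $P\ge e^{-\gamma t}\inf P(0)$.

\emph{Step 2: a one-sided estimate.} We apply the maximum principle to $Y=P_t/P$, in the spirit of the active potential of \cite{CDNP}. Differentiating $VY=P_{xx}-\gamma u_x$ in time gives
\[
VY_t-PY_{xx}-2P_xY_x=VY(2Y+\gamma)+u_x\big((2\gamma-1)Y+\gamma^2\big).
\]
Recall that $1<\gamma<2$ and $u_x<V$. Where $Y\le-3$, the factor multiplying $u_x$ is negative, so the right side is at least
\[
V\big(2Y^2+(3\gamma-1)Y+\gamma^2\big)>0 .
\]
Since $Y\to0$ as $|x|\to\infty$, we obtain $Y\ge-C$. Consequently $P_{xx}\ge-C(V+v)$.

\emph{Step 3: upper bounds.} By Theorem \ref{thm:contr}, $\cJ$ is bounded on $[0,t_*)$. Thus $\int(\eta^*+\eta)\,dx\le C$, relative to references that stay in a compact set. By \eqref{psi}, $V+v\le C(1+\eta^*+\eta)$. Moreover $\eta^*+\eta\ge c$ where $P>P_1$, with $P_1$ equal to twice the largest pressure of $\bar U$.

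Each component $(x_1,x_2)$ of $\{P>P_1\}$ therefore has length at most $C$. On it, Step 2 gives
\[
P\le P_1+C(x_2-x_1)\int_{x_1}^{x_2}(V+v)\,dx\le C .
\]
The last two equations of \eqref{Psys} are now linear in $(v,\theta)$ with bounded coefficients. So $P$, $v$, $\theta$ and $V$ are bounded above and away from zero.

\emph{Step 4: Sobolev norms.} Multiply the equation for $P$ by $-P_{xx}$, and use $u_{xt}=-P_{xx}$:
\[
\frac d{dt}\big(\|P_x\|_2^2+\|u_x\|_2^2\big)+c\|P_{xx}\|_2^2\le C\|u_x\|_2^2 .
\]
Thus $P_x$ and $u_x$ are bounded in $L^2$. By \eqref{Psys}, so are $v_x$ and $\theta_x$.

Assume that the derivatives of $(P,v,\theta)$ of orders $1,\dots,m-1$ are bounded in $L^2$, with $m\ge2$. Apply $\partial_x^{m-1}$ to the equation for $P$ and multiply by $-\partial_x^{m+1}P$. Apply $\partial_x^m$ to the other two equations. The commutator with $P/V$ is bounded in $L^2$ by
\[
C\|P_{xx}\|_{W^{m-2,\infty}}\le C\|P_x\|_{H^{m-1}}^{1/2}\|P_x\|_{H^m}^{1/2}.
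\]
Young's and Gronwall's inequalities then bound the derivatives of order $m$. Integration in time bounds $U-U^\sharp$ in $L^2$. Hence the solution extends beyond $t_*$, a contradiction. \qed

\end{document}
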